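\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\I}{\mathcal I(\Lambda)}

\begin{document}

\title[Isospectral compactness in all dimensions]{Isospectral compactness in a conformal class for nonpositively curved manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g_0)$ be a closed Riemannian manifold of any dimension $n\ge4$. We prove that the metrics of nonpositive sectional curvature in $[g_0]$ with a given Laplace spectrum form a compact set in the $C^\infty$ topology. No lower curvature bound, integral bound or smallness condition is assumed. Compactness also holds outside a conformal class, provided the Weyl tensor does not concentrate. The heat invariants are used to extract a smooth blow-up limit. That limit is then excluded by a relation among the lengths of three closed geodesics.
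\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n$, and let $\Delta_g$ be its nonnegative Laplace--Beltrami operator. We write
\[
\mathrm{Spec}(\Delta_g):\quad 0=\lambda_0<\lambda_1\le\lambda_2\le\cdots
\]
for its eigenvalues, and call two metrics isospectral if these sequences agree. The spectrum does not determine the metric (\cite{Mil}, \cite{Sun}), even within one conformal class (\cite{BrG}). The isospectral compactness problem asks whether it determines the metric up to a set which is compact in the $C^\infty$ topology.

For surfaces this was proved by Osgood, Phillips and Sarnak \cite{OPS}. In dimension three, compactness in a conformal class is due to Brooks, Perry and Yang \cite{BPY} in the negative case and to Chang and Yang \cite{CY} in general. Anderson \cite{And} and Brooks, Perry and Petersen \cite{BPP} obtained compactness for 3-manifolds under other assumptions, one of which is negative sectional curvature. Recently Li, Wu and Zhou \cite{LWZ} settled the three-dimensional problem. For conformal classes on 4-manifolds there are results under smallness conditions by X.~Xu \cite{Xu}, Chen and Xu \cite{ChX}, Liu and Wang \cite{LW} and K.~Xu \cite{XuK}.

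The proofs in dimensions three and four share a starting point. The heat invariant $a_2$ bounds the curvature in $L^2$, and in these dimensions the $L^2$ norm is subcritical or critical. One then works to establish the ``non-blowup'' condition
\begin{equation}\label{star}
\sup_M|R_g|\le K\quad\text{for all metrics $g$ of the family},
\end{equation}
where $R_g$ is the full curvature tensor, and the higher heat invariants do the rest. For $n\ge5$ the $L^2$ norm is supercritical. The compactness theorems known to us in arbitrary dimension assume from the outset either (\ref{star}), as in Zhou \cite{Zhou}, or an $L^p$ bound on $R_g$ with $p>n/2$ in a conformal class, as in Gursky \cite{Gur}. A sign condition improves the heat invariants, but this has only helped in a bounded range of dimensions. For example, Donnelly \cite{Don} treats nonnegative potentials for $n\le9$.

Our main theorem holds in every dimension and assumes only a sign.

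\begin{theorem}\label{mainthm}
Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge4$, and let $g_1\in[g_0]$. Then the set of metrics $g\in[g_0]$ which have nonpositive sectional curvature and are isospectral to $g_1$ is compact in the $C^\infty$ topology.
\end{theorem}

\begin{remark}
Here the conformal factors themselves form a compact set; no diffeomorphisms are needed. The sign condition alone does not give (\ref{star}). Let $g_0$ be hyperbolic, let $r$ be the distance to a point $p$, and let $\chi$ be a cut-off function near $p$. For small fixed $\beta>0$ and $0<t\le1$, the metrics $(r^2+t^2)^{\beta\chi}g_0$ are negatively curved, and their volumes and injectivity radii stay between positive constants. As $t\to0$ they develop a cone point at $p$.
\end{remark}

The conformal class is used mainly to control the Weyl tensor $W$. Fix a sequence $\Lambda$, and let $\I$ be the class of all closed connected $n$-manifolds with nonpositive sectional curvature and spectrum $\Lambda$. A subclass is called compact if every sequence in it has a subsequence which, after pulling back by diffeomorphisms from one manifold, converges smoothly to a member of the subclass.

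\begin{theorem}\label{mainthm2}
Let $n\ge4$. There is $\varepsilon=\varepsilon(\Lambda)>0$ such that, for every $r>0$, the manifolds in $\I$ satisfying
\begin{equation}\label{WB}
\int_{B(x,r)}|W_g|^{n/2}dv_g\le\varepsilon\quad\text{for all }x\in M
\end{equation}
form a compact class. In particular they have finitely many diffeomorphism types.
\end{theorem}

This applies to the locally conformally flat members of $\I$, and to any family in $\I$ on which $\int|W|^p\,dv$ is bounded for some $p>n/2$.

Let us describe the proof. A Hadamard manifold is a complete simply connected manifold of nonpositive sectional curvature. A complete geodesic has \emph{rank one} if the only parallel Jacobi fields along it are the multiples of its velocity. Both theorems follow from a description of what can happen when (\ref{star}) fails.

\begin{theorem}\label{mainthm3}
Let $(M_j,g_j)$ be a sequence in $\I$.
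\begin{enumerate}
\item If $\sup|R_{g_j}|\to\infty$, then along a subsequence there are $x_j\in M_j$ and $\rho_j\to0$ such that $(M_j,\rho_j^{-2}g_j,x_j)$ converges in the pointed $C^4$ sense to a Hadamard manifold $(Y,h,o)$ with $|R_h|(o)=1$ and $\Vol B(o,L)\le CL^n$ for all $L$.
\item If $\rho_j\to0$ and $(M_j,\rho_j^{-2}g_j,x_j)$ converges in the pointed $C^4$ sense to a Hadamard manifold $Y$, then no geodesic of $Y$ has rank one.
\end{enumerate}
\end{theorem}

Part (1) uses only the leading terms of one heat invariant of high order. Part (2) is the main point, and it does not use heat invariants beyond the volume. If $Y$ has a geodesic of rank one, then certain geodesics of $M_j$ are forced to pass within $O(\rho_j)$ of $x_j$. We use this to find $a_j,b_j\in\pi_1(M_j)$ whose closed geodesics have bounded length and satisfy
\[
c\rho_j\le\ell(a_j)+\ell(b_j)-\ell(a_jb_j)\le C\rho_j,\qquad c>0 .
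\]
This is impossible, because all three lengths belong to a finite set determined by $\Lambda$. Finally, a conformally flat $Y$ as in part (1) always has a geodesic of rank one.

Several ingredients come from earlier work. Discreteness of the length spectrum is the basis of McKean's finiteness theorem for hyperbolic surfaces \cite{McK}. The combination of lengths above is related to the cross-ratio studied by Otal \cite{Ota}. The group elements are supplied by the theory of rank one isometries of Ballmann and Brin (\cite{Bal}, \cite{BB}). Positivity of the Hadamard parametrix is used to hear a degenerate closed geodesic in \cite{LWZ}, and we use the same idea in the appendix.

We do not solve the compactness problem in full. Nonpositive curvature is assumed for every metric of the family. Moreover, without control of the Weyl tensor our method does not exclude limits of higher rank, such as $Y=\mathbb R\times Y'$.

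Sections 2 and 3 contain the preliminary estimates, and Section 4 proves compactness under (\ref{star}). The two parts of Theorem \ref{mainthm3} are proved in Sections 5 and 6. Theorems \ref{mainthm} and \ref{mainthm2} are deduced in Section 7.

\section{Preliminaries}

Unless stated otherwise, constants depend only on $\Lambda$ and on the order of differentiation. We write $S$ for the scalar curvature. Standard facts on nonpositive curvature can be found in \cite{Bal} and \cite{BH}.

\subsection{Heat invariants}
As $t\to0$ one has
\[
\sum_ie^{-t\lambda_i}\sim(4\pi t)^{-n/2}(a_0+a_1t+a_2t^2+\cdots),\qquad a_0=\Vol(M).
\]
By \cite{BGO}, for $k\ge1$ there is $c_k>0$ such that
\begin{equation}\label{heat}
(-1)^ka_{k+2}=c_k\int_M\Big(2|\nabla^k\Ric|^2+(k^2+3k+1)|\nabla^kS|^2\Big)dv+\int_MP_k\,dv .
\end{equation}
Here $P_k$ is a universal linear combination of contractions
\begin{equation}\label{mono}
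\nabla^{i_1}R*\cdots*\nabla^{i_q}R,\qquad q\ge3,\quad\sum_{l=1}^q(i_l+2)=2k+4 .
\end{equation}

\subsection{Lengths of closed geodesics}
Suppose $M=X/\Gamma$ is closed and nonpositively curved, with universal cover $X$. For $\gamma\in\Gamma\setminus\{1\}$ and any $y\in X$,
\begin{equation}\label{transl}
\ell(\gamma):=\min_{x\in X}d(x,\gamma x)=\lim_{N\to\infty}\frac1Nd(y,\gamma^Ny).
\end{equation}
The set $\mathcal L=\{\ell(\gamma):\gamma\ne1\}$ is the set of lengths of closed geodesics. It meets each bounded interval in a finite set, and its minimum is twice the injectivity radius.

\begin{proposition}\label{lengths}
All manifolds in $\I$ have the same set $\mathcal L$.
\end{proposition}

In negative curvature this follows from the trace formula of \cite{DG}. Since our closed geodesics may be degenerate, we give a proof in the appendix.

Put $i_0=\frac14\min\mathcal L$. Every manifold in $\I$ has injectivity radius $2i_0$ and volume $a_0$. By volume comparison, $r^{-n}\Vol B(x,r)$ is nondecreasing for $r\le2i_0$. Hence there are constants $c,C,D>0$ with
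\begin{equation}\label{vol}
\mathrm{diam}(M)\le D,\qquad cr^n\le\Vol B(x,r)\le Cr^n\quad(0<r\le D).
\end{equation}

A ball of radius $r\le i_0$ is isometric to a ball in a Hadamard manifold. Thus $\|f\|_{n/(n-1)}\le C(n)\|\nabla f\|_1$ for functions supported in it (\cite{HS}). As usual, this and (\ref{vol}) give uniform embeddings $W_0^{1,p}\subset L^{np/(n-p)}$ for $p<n$, and $W_0^{1,p}\subset L^\infty$ for $p>n$. We apply them $n+1$ times, using Lipschitz cut-off functions and Kato's inequality $|\nabla|T||\le|\nabla T|$. For every tensor $T$ and every $r\le i_0$ this gives
\begin{equation}\label{SI}
\sup_{B(x,r/2)}|T|\le C\sum_{l=0}^{n+1}r^{l-n}\int_{B(x,r)}|\nabla^lT|\,dv .
\end{equation}

\subsection{Conformal change of metric}
If $g=u^2g_0$ and $w=u^{(n-2)/2}$, then $dv_g=u^ndv_0$ and
\begin{equation}\label{ConfSc}
\frac{4(n-1)}{n-2}\Delta_{g_0}w+S_0w=S_gu^2w .
\end{equation}
The measures $|W_g|^{n/2}dv_g$ and $|\nabla f|_g^n\,dv_g$, for a function $f$, are conformally invariant.

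\section{Some norm estimates}

For $k\ge1$ set
\[
p_i=\frac{2k+4}{i+2}\quad(0\le i\le k),\qquad e_k=\sum_{i=0}^k|\nabla^iR|^{p_i}.
\]
All terms of $e_k$ scale in the same way, and $p_0=k+2\ge p_i\ge p_k=2$.

\begin{lemma}\label{reverse}
On every closed Riemannian $n$-manifold,
\[
\int_Me_k\,dv\le C(n,k)\Big(|a_{k+2}|+\int_M|R|^{k+2}dv\Big).
\]
\end{lemma}

\begin{proof}
Write $N_i=\|\nabla^iR\|_{p_i}$, $E=N_0^{k+2}$ and $Z=N_k^2$. We have $2/p_i=1/p_{i-1}+1/p_{i+1}$. Hamilton's interpolation inequality \cite[Theorem 12.1]{Ham}, whose constant does not depend on the metric, gives $N_i^2\le CN_{i-1}N_{i+1}$ for $0<i<k$. Hence
\begin{equation}\label{interp}
N_i\le CN_0^{1-i/k}N_k^{i/k},\qquad N_i^{p_i}\le C(E+Z).
\end{equation}
It remains to bound $Z$.

A term of the form (\ref{mono}) contains $s=2k+4-2q\le2k-2$ derivatives. After integrating by parts we may assume that all $i_l\le k$. Since $\sum_l1/p_{i_l}=1$, H\"older's inequality and (\ref{interp}) bound its integral by
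\[
CE^{1-s/2k}Z^{s/2k}\le\eta Z+C_\eta E
\]
for any $\eta>0$. So (\ref{heat}) gives
\[
\int_M|\nabla^k\Ric|^2dv\le C|a_{k+2}|+\eta Z+C_\eta E .
\]
By the second Bianchi identity, $\nabla^*\nabla R$ is a linear expression in $\nabla^2\Ric$ plus terms $R*R$. Commuting derivatives and integrating by parts, we find that $Z$ equals $\int\nabla^k\Ric*\nabla^kR$ plus integrals of terms (\ref{mono}). Therefore $Z\le C\int|\nabla^k\Ric|^2+CE$. Taking $\eta$ small gives $Z\le C(|a_{k+2}|+E)$.
\end{proof}

\section{The proof of Theorem \ref{mainthm} under condition (\ref{star})}

The first proposition is a special case of Zhou's theorem \cite{Zhou}.

\begin{proposition}\label{bounded}
On a family in $\I$ satisfying (\ref{star}), each $|\nabla^iR|$ is uniformly bounded. Every sequence in the family has a subsequence converging smoothly, modulo diffeomorphisms, to a member of $\I$.
\end{proposition}

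\begin{proof}
Lemma \ref{reverse} bounds $\int|\nabla^iR|\,dv$ for every $i$, and (\ref{SI}) turns these into pointwise bounds. The diameter and the injectivity radius are controlled, so the Cheeger--Gromov theorem applies. The spectrum and the sign of the curvature pass to smooth limits.
\end{proof}

\begin{lemma}\label{upper}
If $g=u^2g_0$ belongs to $\I$, then $u\le C(\Lambda,g_0)$.
\end{lemma}

\begin{proof}
Since $S_g\le0$, equation (\ref{ConfSc}) shows that $w$ is a subsolution of a fixed linear elliptic equation. Also $\int w^{2n/(n-2)}dv_0=a_0$. The local maximum principle bounds $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} under condition (\ref{star})]
Let $\Lambda$ be the spectrum of $g_1$. By (\ref{star}) and Lemma \ref{upper}, the function $S_gu^2$ is bounded. So the Harnack inequality applies to (\ref{ConfSc}). As $\sup u^n\ge a_0/\Vol(M,g_0)$, we get $u\ge c>0$. Elliptic estimates then bound $w$ in $C^{1,\alpha}(M,g_0)$.

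Suppose $w$ is bounded in $C^{m,\alpha}$ with $m\ge1$. The $g_0$-derivatives of $S_g$ of order at most $m+1$ can be expressed through its $g$-covariant derivatives and the derivatives of $\log u$ of order at most $m$. They are therefore bounded, by Proposition \ref{bounded}. The Schauder estimates now bound $w$ in $C^{m+2,\alpha}$.

Thus $\log u$ is bounded in every $C^m$. The set in the theorem is closed, so it is compact.
\end{proof}

\section{Curvature concentration}

When (\ref{star}) fails, we choose the center of the blow-up by a maximal function argument.

\begin{proposition}\label{select}
For each $\delta>0$ there is $K(\delta)$ with the following property. If $(M,g)\in\I$ and $\sup|R_g|\ge K(\delta)$, then there are $x\in M$ and $0<\rho\le\delta$ such that the metric $\tilde g=\rho^{-2}g$ satisfies $|R_{\tilde g}|(x)=1$ and
\begin{equation}\label{local}
\sup_{B_{\tilde g}(x,L)}|\nabla^iR_{\tilde g}|\le CL^{n+1}\qquad\Big(0\le i\le3,\ \ 1\le L\le\frac{i_0}{2\rho}\Big).
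\end{equation}
The constant $C$ does not depend on $\delta$.
\end{proposition}

\begin{proof}
Take $k=n+4$ and $E=\int|R|^{k+2}dv$. By (\ref{SI}) and Lemma \ref{reverse},
\[
\sup|R|\le C\Big(1+\int_Me_k\,dv\Big)\le C(1+E).
\]
So $E$ is as large as we wish if $K(\delta)$ is large. In particular we may assume $E\ge1$, and then $\int e_k\,dv\le CE$.

Let $F$ be the square of the Hardy--Littlewood maximal function of $\sqrt{e_k}$. By (\ref{vol}) the volume measure is uniformly doubling. The maximal theorem in $L^2$ therefore gives $\int F\,dv\le AE$, with $A=A(\Lambda)$. The integral of $|R|^{k+2}$ over the set $\{F>2A|R|^{k+2}\}$ is at most $E/2$. Hence there is a point $x$ with
\[
F(x)\le2A|R|^{k+2}(x),\qquad|R|^{k+2}(x)\ge\frac E{2a_0}.
\]
Put $\rho=|R|(x)^{-1/2}$. Then $\rho\le\delta$ if $K(\delta)$ is large.

For the metric $\tilde g$, the first inequality says that the average of $\sqrt{e_k}$ over every ball centered at $x$ is at most $\sqrt{2A}$. Since $p_i/2\ge1$, the averages of $|\nabla^iR_{\tilde g}|$ over these balls are bounded for $i\le n+4$. Now (\ref{local}) follows from (\ref{vol}) and the scale invariant estimate (\ref{SI}), applied on $B_{\tilde g}(x,2L)$.
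\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm3}(1)]
Choose $x_j$ and $\rho_j\to0$ by Proposition \ref{select}. The injectivity radii of the rescaled metrics tend to infinity. By (\ref{local}) and the Cheeger--Gromov theorem, a subsequence converges in the pointed $C^4$ sense to a complete manifold $(Y,h,o)$. It is nonpositively curved and $|R_h|(o)=1$. It is simply connected because each rescaled ball of fixed radius is contractible for large $j$. The volume bound follows from (\ref{vol}).
\end{proof}

\section{Proof of Theorem \ref{mainthm3}(2)}

Assume, for a contradiction, that $Y$ has a geodesic of rank one. Write $M_j=X_j/\Gamma_j$ and let $o_j\in X_j$ be a lift of $x_j$. The rescaled covers $(X_j,\rho_j^{-2}g_j,o_j)$ also converge to $(Y,h,o)$. We identify their bounded subsets with subsets of $Y$ by the diffeomorphisms which realize the convergence. Distances in $X_j$ refer to the unscaled metric unless we say otherwise.

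Let $\mathbb S$ be the unit sphere of $T_oY$, which we identify with the ideal boundary of $Y$. For $v\in\mathbb S$ let $\beta_v$ be the Busemann function of the ray $\exp_o(tv)$, so that $\beta_v(o)=0$. The \emph{direction} of a point $x\in X_j\setminus\{o_j\}$ is the initial direction of the segment $[o_j,x]$, regarded as a point of $\mathbb S$.

A geodesic $\sigma$ has rank one exactly when, on some compact interval, there is no nonzero parallel normal field $J$ with $R(J,\sigma')\sigma'=0$. This condition is open under perturbation of the geodesic and $C^2$ perturbation of the metric. So the rank one vectors of $Y$ form an open set, and $M_j$ has a rank one geodesic for large $j$.

Call $(u,v)\in\mathbb S\times\mathbb S$ \emph{admissible} if $u=\sigma(-\infty)$ and $v=\sigma(+\infty)$ for a rank one geodesic $\sigma$ of $Y$. The convex function $\beta_u+\beta_v$ is critical exactly at the points lying on a geodesic from $u$ to $v$. By the flat strip theorem, $\sigma$ is the only such geodesic. Thus
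\[
\tau(u,v):=\min_Y(\beta_u+\beta_v)
\]
is attained exactly on $\sigma$.

\begin{lemma}\label{four}
There are $u_1,u_2,v_1,v_2\in\mathbb S$ such that the four pairs $(u_i,v_k)$ are admissible and the numbers $\tau_{ik}=\tau(u_i,v_k)$ satisfy
\[
\theta:=\tau_{11}+\tau_{22}-\tau_{12}-\tau_{21}>0 .
\]
\end{lemma}

\begin{proof}
Let $\sigma_1$ be a rank one geodesic with endpoints $(u_1,v_1)$, and put $y=\sigma_1(0)$. In the unit tangent bundle take a small $(2n-2)$-dimensional disc through $\sigma_1'(0)$, transverse to the geodesic flow and consisting of rank one vectors. The map from this disc to $\mathbb S\times\mathbb S$ given by the endpoints is continuous and injective. By invariance of domain, $(u_1,v_1)$ has a neighborhood $U\times V$ consisting of admissible pairs.

Let $\sigma_2$ be a geodesic with $\sigma_2(0)=y$, and with $\sigma_2'(0)$ close to but different from $\sigma_1'(0)$. Its endpoints $(u_2,v_2)$ lie in $U\times V$. The gradient of $\beta_{u_1}+\beta_{v_2}$ at $y$ is $\sigma_1'(0)-\sigma_2'(0)\ne0$. The gradient of $\beta_{u_2}+\beta_{v_1}$ at $y$ is its negative. Hence
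\[
\tau_{12}+\tau_{21}<(\beta_{u_1}+\beta_{v_2}+\beta_{u_2}+\beta_{v_1})(y)=\tau_{11}+\tau_{22}.\qedhere
\]
\end{proof}

The next lemma shows that geodesics of $X_j$ joining nearly admissible directions must pass through the region of concentration.

\begin{lemma}\label{pinch}
Let $(u,v)$ be admissible and let $\eta>0$. There are $\delta>0$, $C$ and $j_0$ with the following property. Suppose that $j\ge j_0$, that $x,z\in X_j$ are at distance at least $1$ from $o_j$, and that their directions are within $\delta$ of $u$ and $v$ respectively. Then $[x,z]$ passes within $C\rho_j$ of $o_j$, and
\[
\big|d(x,z)-d(o_j,x)-d(o_j,z)-\rho_j\tau(u,v)\big|\le\eta\rho_j .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the geodesic from $u$ to $v$, put $y=\sigma(0)$, and take $C=d_h(o,y)+2$. If the lemma fails, it fails along a subsequence for points $x^j,z^j$ whose directions converge to $u,v$. So it suffices to consider such sequences. Let $d_j$ be the rescaled distance and set
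\[
f_j=d_j(x^j,\cdot)-d_j(x^j,o_j),\qquad\hat f_j=d_j(z^j,\cdot)-d_j(z^j,o_j).
\]
These functions are convex and $1$-Lipschitz.

For a fixed point $p\in Y$, the segments $[p,x^j]$ and $[o_j,x^j]$ have rescaled lengths tending to infinity. By convexity they stay within $d_j(p,o_j)$ of each other. So $[p,x^j]$ converges to the ray from $p$ to $u$, which means that $\nabla f_j(p)\to\nabla\beta_u(p)$. It follows that $f_j\to\beta_u$ locally uniformly. In the same way $\hat f_j\to\beta_v$.

Let $y_j$ be the point of $[x^j,z^j]$ nearest to $y$. We claim that $d_j(y,y_j)<1$ for large $j$. Otherwise, along a subsequence, let $y_j'\in[y,y_j]$ be the point with $d_j(y,y_j')=1$. The nearest point projection onto $[x^j,z^j]$ does not increase distances and fixes the endpoints. So $f_j(y_j)\le f_j(y)$ and $\hat f_j(y_j)\le\hat f_j(y)$. By convexity the same inequalities hold with $y_j'$ in place of $y_j$. A limit point $y'$ of the $y_j'$ then satisfies
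\[
d_h(y,y')=1,\qquad\beta_u(y')\le\beta_u(y),\qquad\beta_v(y')\le\beta_v(y).
\]
Thus $y'$ minimizes $\beta_u+\beta_v$, and so $y'=\sigma(\pm1)$. But $\beta_u(\sigma(1))=\beta_u(y)+1$ and $\beta_v(\sigma(-1))=\beta_v(y)+1$. This contradiction proves the claim, and with it the first assertion.

The minimum of $f_j+\hat f_j$ on $X_j$ equals
\[
\rho_j^{-1}\big(d(x^j,z^j)-d(o_j,x^j)-d(o_j,z^j)\big).
\]
It is attained at $y_j$, which stays in a bounded set. Hence it converges to $\tau(u,v)$.
\end{proof}

We now need geodesic loops at $x_j$ whose initial and final directions are nearly prescribed. It is essential that their lengths be bounded independently of $j$. For $\gamma\in\Gamma_j$ write $|\gamma|=d(o_j,\gamma o_j)$.

\begin{lemma}\label{loops}
Let $u\ne v$ in $\mathbb S$ and let $\delta>0$. After passing to a subsequence, there are a constant $C$ and elements $\gamma_j\in\Gamma_j$ with $2\le|\gamma_j|\le C$, such that the directions of $\gamma_j^{-1}o_j$ and $\gamma_jo_j$ are within $\delta$ of $u$ and $v$ respectively.
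\end{lemma}

\begin{proof}
\emph{Step I: the unscaled limit.} By (\ref{vol}) and the bound on the injectivity radius, balls of any fixed radius in $X_j$ are uniformly totally bounded. So a subsequence of $(X_j,\Gamma_j,o_j)$ converges in the pointed equivariant Gromov--Hausdorff sense to a triple $(X,\Gamma,o_\infty)$; see \cite[\S3]{FY}. The space $X$ is proper and CAT(0).

Each nontrivial element of $\Gamma_j$ moves every point by at least $4i_0$, and each orbit is $D$-dense. Hence $\Gamma$ acts freely, properly discontinuously and cocompactly. Moreover, each element of $\Gamma$ is the limit of elements of $\Gamma_j$, which are unique for large $j$.

Choose $T>2D$ which is not of the form $d(o_\infty,\gamma o_\infty)$ with $\gamma\in\Gamma$. For large $j$, the finite sets
\[
\{\gamma\in\Gamma:d(o_\infty,\gamma o_\infty)<T\}\quad\text{and}\quad\{\gamma\in\Gamma_j:|\gamma|<T\}
\]
are in a bijection which respects all relations $\gamma\gamma'=\gamma''$. These generators and relations present the two groups, by \cite[Theorem I.8.10]{BH} applied to the open balls of radius $T/2$. Thus $\Gamma\cong\Gamma_j$ for large $j$.

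\emph{Step II: a rank one element.} Fix a large $j$. The closed manifold $M_j$ has a rank one geodesic. So $\Gamma_j$ contains an element with an axis which bounds no flat half-plane \cite[Chapter III, \S3]{Bal}.

For an axial isometry of a proper CAT(0) space, the axis bounds no flat half-plane if and only if it is contracting \cite[Theorem 5.4]{BF}. This in turn holds if and only if the axis has the Morse property \cite{CS}. The Morse property is invariant under quasi-isometries, and the isomorphism $\Gamma_j\cong\Gamma$ induces an equivariant quasi-isometry $X_j\to X$. So $\Gamma$ also contains an element whose axis bounds no flat half-plane.

\emph{Step III: choice of the element.} For each direction in $\mathbb S$, the rays from $o_j$ in that direction subconverge to a ray of $X$. Distinct directions give distinct limit rays, because $\exp_{o_j}$ does not decrease distances. In particular $\partial X$ has more than two points. Let $c_u,c_v$ be limit rays for $u,v$.

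We use the following theorem (\cite[Theorem A]{BB}; see also \cite[Theorem 1.1]{Hd}). Let $\Gamma$ act properly discontinuously and cocompactly on a proper CAT(0) space $X$ with more than two boundary points. If $\Gamma$ contains an element whose axis bounds no flat half-plane, then the pairs of endpoints of axes of elements of $\Gamma$ are dense among the pairs of distinct points of $\partial X$.

Take an element whose repelling and attracting endpoints are close to $c_u(\infty)$ and $c_v(\infty)$, and let $\gamma$ be a high power of it. We can arrange that $d(o_\infty,\gamma o_\infty)>3$, and that the points at distance $1$ from $o_\infty$ on $[o_\infty,\gamma^{-1}o_\infty]$ and $[o_\infty,\gamma o_\infty]$ are within $\delta/4$ of $c_u(1)$ and $c_v(1)$. Let $\gamma_j\in\Gamma_j$ converge to $\gamma$. Geodesic segments in $X$ are unique, so $[o_j,\gamma_j^{\pm1}o_j]$ converges to $[o_\infty,\gamma^{\pm1}o_\infty]$. Since $\exp_{o_j}^{-1}$ is $1$-Lipschitz, the $\gamma_j$ have the required properties for large $j$.
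\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm3}(2)]
Take $u_i$, $v_k$ and $\theta$ from Lemma \ref{four}, and put $\eta=\theta/5$. Choose $\delta$ so that Lemma \ref{pinch} holds with this $\eta$ for all four pairs $(u_i,v_k)$. Apply Lemma \ref{loops} with $\delta/2$ to $(u_1,v_1)$, and then to $(u_2,v_2)$. We obtain elements $a_j$ and $b_j$ of $\Gamma_j$, which we call of type $1$ and type $2$. The numbers $|a_j|$ and $|b_j|$ lie between $2$ and a constant $C_0$ independent of $j$.

Fix a large $j$. Consider any word $\gamma_1\cdots\gamma_N$ in the letters $a_j,b_j$. Let $t_m$ be the type of $\gamma_m$, and put $z_m=\gamma_m\cdots\gamma_No_j$. We show by downward induction on $m$ that
\begin{equation}\label{ind}
d(o_j,z_m)\ge2,\qquad\text{the direction of $z_m$ is within $\delta$ of $v_{t_m}$}.
\end{equation}
This is clear for $m=N$. If it holds for $m+1$, then Lemma \ref{pinch} applies to the points $\gamma_m^{-1}o_j$ and $z_{m+1}$. Their distance is $d(o_j,z_m)$, so
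\begin{equation}\label{step}
\big|d(o_j,z_m)-|\gamma_m|-d(o_j,z_{m+1})-\rho_j\tau_{t_mt_{m+1}}\big|\le\eta\rho_j .
\end{equation}
In particular $d(o_j,z_m)\ge2$. The lemma also shows that $[\gamma_m^{-1}o_j,z_{m+1}]$ passes within $C\rho_j$ of $o_j$. Therefore $[o_j,z_m]$ passes within $C\rho_j$ of $\gamma_mo_j$. As $\exp_{o_j}^{-1}$ is $1$-Lipschitz and $|\gamma_m|\ge2$, the directions of $z_m$ and $\gamma_mo_j$ differ by $O(\rho_j)$. This is less than $\delta/2$ for large $j$, independently of the word. So (\ref{ind}) holds for $m$.

Now sum (\ref{step}) for the words $a_j^N$, $b_j^N$ and $(a_jb_j)^N$, divide by $N$, and let $N\to\infty$. By (\ref{transl}),
\begin{align*}
\big|\ell(a_j)-|a_j|-\rho_j\tau_{11}\big|&\le\eta\rho_j,\\
\big|\ell(b_j)-|b_j|-\rho_j\tau_{22}\big|&\le\eta\rho_j,\\
\big|\ell(a_jb_j)-|a_j|-|b_j|-\rho_j(\tau_{12}+\tau_{21})\big|&\le2\eta\rho_j .
\end{align*}
The terms $|a_j|$ and $|b_j|$ cancel when these are combined, and we get
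\[
\tfrac15\theta\rho_j\le\ell(a_j)+\ell(b_j)-\ell(a_jb_j)\le\tfrac95\theta\rho_j .
\]
The middle expression is thus positive and tends to zero. But by Proposition \ref{lengths}, its three terms lie in the finite set $\mathcal L\cap(0,2C_0]$, which does not depend on $j$. So it takes only finitely many values, a contradiction.
\end{proof}

One consequence needs no assumption on the Weyl tensor. It includes families whose curvature is negative and pointwise pinched, with any fixed pinching constant.

\begin{corollary}
Fix $\kappa>0$. Consider the manifolds in $\I$ on which every point has a unit tangent vector $v$ such that all planes containing $v$ have sectional curvature at most $-\kappa|R|$. They form a compact class.
\end{corollary}

\begin{proof}
If (\ref{star}) failed, the limit in Theorem \ref{mainthm3}(1) would have a unit vector $v$ at $o$ with $R(\cdot,v)v$ negative definite on $v^\perp$. Its geodesic would have rank one, contrary to Theorem \ref{mainthm3}(2). The condition is closed, so Proposition \ref{bounded} finishes the proof.
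\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{mainthm2}}

\begin{lemma}\label{confflat}
Let $(Y,h)$ be a nonflat Hadamard manifold of dimension $n\ge4$, with a $C^4$ metric, $W_h=0$ and polynomial volume growth. Then $Y$ has a geodesic of rank one.
\end{lemma}

\begin{proof}
Let $A$ be the Schouten tensor, with eigenvalues $\alpha_1\le\cdots\le\alpha_n$. Since $W=0$, the plane spanned by orthonormal vectors $v,v'$ has curvature $A(v,v)+A(v',v')$. Since also $n\ge4$, the tensor $A$ satisfies the Codazzi equation.

If $\alpha_1+\alpha_n<0$ at some point, every plane containing an eigenvector for $\alpha_1$ has negative curvature. The geodesic of that vector then has rank one.

Suppose instead that $\alpha_1+\alpha_n=0$ everywhere. As $\alpha_{n-1}+\alpha_n\le0$, we have $\alpha_1=\cdots=\alpha_{n-1}=-\alpha$, where $\alpha=\alpha_n\ge0$. The open set $\Omega=\{\alpha>0\}$ is nonempty. On it
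\[
A=\alpha(2e^\flat\otimes e^\flat-h)
\]
for a unit vector field $e$, defined up to sign. For $\xi,\xi',\xi''\perp e$, the Codazzi equation applied to the triples $(\xi,\xi',\xi'')$, $(e,\xi,e)$ and $(e,\xi,\xi')$ gives in turn
\[
\xi(\alpha)=0,\qquad\nabla_ee=0,\qquad\nabla_\xi e=-\frac{e(\alpha)}{2\alpha}\,\xi=\frac{e(\psi)}\psi\,\xi,
\]
where $\psi=\alpha^{-1/2}$.

So the integral curves of $e$ are geodesics. Since $R(\xi,e)e=0$, the Riccati equation along them reads $(\psi'/\psi)'+(\psi'/\psi)^2=0$, that is, $\psi''=0$. An affine function stays bounded on bounded intervals, so these geodesics never leave $\Omega$. A positive affine function on $\mathbb R$ is constant. Hence $d\alpha=0$ and $\nabla e=0$ on $\Omega$.

It follows that $\Omega$ is closed, so $\Omega=Y$. Then $Y$ is the product of a line with the hyperbolic space of curvature $-2\alpha$. This has exponential volume growth, a contradiction.
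\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
We claim that there is $\varepsilon>0$ such that, for every $r>0$, the class defined by (\ref{WB}) satisfies (\ref{star}). This is enough, by Proposition \ref{bounded} and because (\ref{WB}) passes to smooth limits.

Suppose the claim is false. Then for each $j$ there is $r_j\in(0,1]$ such that the curvature is unbounded on the class defined by $\varepsilon=1/j$ and $r=r_j$. Choose $(M_j,g_j)$ in this class with $\sup|R|\ge K(r_j/j)$. Proposition \ref{select} gives points $x_j$ and scales $\rho_j\le r_j/j$. As in the proof of Theorem \ref{mainthm3}(1), a subsequence of the rescaled manifolds converges to a nonflat Hadamard manifold $Y$ of polynomial volume growth.

The integral of $|W|^{n/2}$ is scale invariant. It is at most $1/j$ on the rescaled ball of radius $j$ about $x_j$. So $W=0$ on $Y$. By Lemma \ref{confflat}, $Y$ has a geodesic of rank one, which contradicts Theorem \ref{mainthm3}(2).
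\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\Lambda$ be the spectrum of $g_1$, and let $g=u^2g_0\in\I$. Here constants may also depend on $g_0$. By Section 4 and the claim just proved, it suffices to find $r>0$, independent of $g$, for which (\ref{WB}) holds.

By (\ref{vol}) there is $s>0$ such that every $g$-ball of radius $s$ has volume at most $a_0/2$. For $x\in M$ and $r\le s/2$, let $f$ be equal to $1$ on $B_g(x,r)$, to $0$ outside $B_g(x,s)$, and to $\log(s/d_g(x,\cdot))/\log(s/r)$ in between. Summing over dyadic annuli and using (\ref{vol}), we get
\[
\int_M|\nabla f|_{g_0}^n\,dv_0=\int_M|\nabla f|_g^n\,dv_g\le C\Big(\log\frac sr\Big)^{1-n}.
\]
The function $f$ vanishes on a set of $g$-volume at least $a_0/2$. By Lemma \ref{upper}, this set has $g_0$-volume at least $c>0$. The Poincar\'e inequality on $(M,g_0)$ therefore gives $\int f^ndv_0\le C\int|\nabla f|_{g_0}^ndv_0$. Consequently
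\[
\int_{B_g(x,r)}|W_g|^{n/2}dv_g=\int_{B_g(x,r)}|W_{g_0}|^{n/2}dv_0\le C\int_Mf^ndv_0\le C\Big(\log\frac sr\Big)^{1-n}.
\]
This is at most $\varepsilon(\Lambda)$ when $r$ is small, uniformly in $x$ and $g$.
\end{proof}

\section*{Appendix: The proof of Proposition \ref{lengths}}

Let $M=X/\Gamma$ be closed and nonpositively curved. The distribution
\[
\Theta(t)=t+\sum_{i\ge1}\frac{\sin(t\sqrt{\lambda_i})}{\sqrt{\lambda_i}}
\]
is determined by the spectrum. We show that its singular support in $(0,\infty)$ is $\mathcal L$.

Write $\chi_+^a(s)=s_+^a/\Gamma(a+1)$, analytically continued in $a$, where $\Gamma(\cdot)$ is Euler's function. The Laplace transform of $\chi_+^a$ is $\mu^{-a-1}$. We use the Hadamard parametrix on $X$ (\cite{Ber}, \cite[\S17.4]{Hor}). If $K$ is large, then for $t$ in a given bounded subinterval of $(0,\infty)$ the kernel of $\sin(t\sqrt\Delta)/\sqrt\Delta$ on $X$ equals
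\[
\sum_{k=0}^Kw_k(x,y)\,\chi_+^{k+(1-n)/2}\big(t^2-d(x,y)^2\big)
\]
up to a $C^m$ remainder, for any prescribed $m$. The coefficients $w_k$ are smooth and $\Gamma$-invariant, and $w_0>0$.

The kernel on $M$ is obtained by summing over $\Gamma$, and the sum is locally finite by finite propagation speed. So $\Theta$ is a sum over conjugacy classes. The class of $\gamma$ contributes the integral of the kernel at $(x,\gamma x)$ over $X/Z(\gamma)$, where $Z(\gamma)$ is the centralizer. The identity contributes a $C^m$ function of $t>0$.

For $\gamma\ne1$, the function $q(x)=d(x,\gamma x)^2$ is smooth and proper on $X/Z(\gamma)$. It is convex, so its only critical value is its minimum $\ell(\gamma)^2$. Fix $L>0$. If $\ell(\gamma)\ne L$, then near $L^2$ the push-forward by $q$ of a smooth density is smooth. Hence the class of $\gamma$ contributes a $C^m$ function near $t=L$. This shows that $\Theta$ is smooth near $L$ when $L\notin\mathcal L$.

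Now let $L\in\mathcal L$, and suppose that $\Theta$ is smooth near $L$. Let $\mathcal N$ be the disjoint union of the manifolds $X/Z(\gamma)$ over the finitely many classes with $\ell(\gamma)=L$. Then $q\ge L^2$ on $\mathcal N$. Choose $\phi\in C_c^\infty(\mathcal N)$ with $\phi\ge0$ and $\phi=1$ on $\{q\le L^2+1\}$. Take $m=2$ and write $w_k=w_k(x,\gamma x)$. The tempered distribution
\[
\Phi(s)=\sum_{k=0}^K\int_{\mathcal N}\phi\,w_k\,\chi_+^{k+(1-n)/2}(s-q)\,dv
\]
is then $C^2$ near $s=L^2$. It is supported in $[L^2,\infty)$, so it is $O((s-L^2)^2)$ near $L^2$. Consequently
\[
\big\langle\Phi,e^{-\mu(s-L^2)}\big\rangle=O(\mu^{-3})\qquad(\mu\to\infty).
\]
On the other hand, for large $\mu$ this pairing equals
\[
\sum_{k=0}^K\mu^{\frac{n-3}2-k}\int_{\mathcal N}\phi\,w_ke^{-\mu(q-L^2)}dv\ \ge\ \frac12\mu^{\frac{n-3}2}\int_{\mathcal N}\phi\,w_0e^{-\mu(q-L^2)}dv .
\]
Near a minimum point $p$ of $q$ we have $q-L^2\le Cd(p,\cdot)^2$. So the last integral is at least $c\mu^{-n/2}$, and the pairing is at least $c\mu^{-3/2}$. This contradiction completes the proof. \qed

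\end{document}
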